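\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\A}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal random curves and Lipschitz regularization]{Minimal random curves and failure of Lipschitz regularization for Hamilton--Jacobi systems}
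\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davini, Siconolfi and Zavidovique found minimizers in the random Lax--Oleinik formula for a weakly coupled Hamilton--Jacobi system, assuming the solution to be locally Lipschitz at positive times. We prove that minimizers with absolutely continuous paths exist for every bounded lower semicontinuous datum, without this assumption. We also show that the assumption can fail. In every dimension $N\ge3$ there is a system of two smooth Tonelli Hamiltonians on the torus with a continuous solution that remains non--Lipschitz on a prescribed time interval. This disproves a conjecture of Jin, Wang and Yan. On the other hand, solutions become Lipschitz instantly if the Hamiltonians grow at least like $|p|(\log|p|)^\gamma$ with $\gamma>1$.
\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the minimal curves and the regularity of solutions of the evolutive weakly coupled system
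\begin{equation}\label{HJS}\tag{HJS}
\partial_tu_i+H_i(x,Du_i)+(B\uu)_i=0\quad\text{in }(0,+\infty)\times\R^N,\qquad i\in\{1,\dots,m\}.
\end{equation}
The Hamiltonians are convex and superlinear in the momentum, and $-B$ generates a Markov chain on the indices. The precise hypotheses are in Section~\ref{sec:pre}.

For a single autonomous equation two facts are classical. The infimum in the Lax--Oleinik formula is attained, and a continuous initial datum gives a solution that is locally Lipschitz at positive times \cite{Li,Fa,DF}. The second fact reflects conservation of energy: a minimizer is slow at some instant, hence at all instants. In a system, energy is exchanged between the indices and this argument breaks down.

Building on the random approach of \cite{MT,MSTY}, Davini, Siconolfi and Zavidovique \cite{DSZ} represented the solution of \eqref{HJS} as an infimum of expected actions. They constructed a minimizer under the assumption that the solution is locally Lipschitz for $t>0$, which they checked for Lipschitz data \cite[Theorem 6.1 and Remark 6.2]{DSZ}. Jin, Wang and Yan \cite{JWY} later proved this regularity for continuous data on the torus. They allow nonlinear couplings, but require $C^2$ strictly convex Hamiltonians with
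\[
A^{-1}|p|^r-A\le H_i\le A|p|^r,\qquad|\partial_xH_i|\le A(1+|p|^r)
\]
for some $A,r>1$. In their introduction they conjecture that the regularizing effect holds for Tonelli systems in general, which would make the assumption of \cite{DSZ} redundant for such systems.

\subsection*{Presentation of the main results}
We prove in Theorem~\ref{th:min} that the infimum is attained for every bounded lower semicontinuous datum, with no regularity assumption on the solution. The minimizer is nonanticipating and has absolutely continuous paths. The admissible curves of \cite{DSZ} are required in addition to be absolutely continuous uniformly in the sample path. Dropping this uniformity does not change the infimum, and we retain it for Lipschitz data.

Our main result, Theorem~\ref{th:counter}, is that the conjecture of \cite{JWY} is false. For every $N\ge3$ and $T>0$ we construct two $C^\infty$ Tonelli Hamiltonians on the torus and a continuous datum such that $\uu(t,\cdot)$ is not Lipschitz for any $t<T$. In this example there are points at which no admissible curve is minimizing. Thus the Lipschitz assumption in \cite{DSZ} is not automatic, and it cannot be removed without enlarging the class of curves.

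The phenomenon requires very slow growth. By Theorem~\ref{th:reg}, Lipschitz regularization holds if $H_i\ge c|p|(\log|p|)^\gamma$ for large $|p|$, with $\gamma>1$. No smoothness, upper growth rate or bound on $\partial_xH_i$ is needed. We do not determine the exact growth threshold, and the conjecture remains open for $N\le2$.

The idea of the counterexample is the following. Along a characteristic of high energy the corresponding component increases quickly, so such a characteristic is short--lived. It can, however, pass some energy to the other component. If $u_1$ increases steeply in a direction in which $u_2$ decreases steeply, a thin front can survive by bouncing between the two components. Inside this front we create still larger opposite slopes, and we iterate. The Hamiltonians are adjusted at each stage to fit the solution, somewhat as in convex integration.

Section~\ref{sec:pre} collects the hypotheses and the results we quote. Sections~\ref{sec:reg} and~\ref{sec:min} contain the positive results, and Section~\ref{sec:counter} the counterexample. A convex extension result is proved in Appendix~\ref{app}.

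\section{Preliminaries}\label{sec:pre}

As in \cite{DSZ}, we assume:
\begin{itemize}
\item[(H1)] $H_i$ is uniformly continuous on $\R^N\times B_R$ for every $R>0$;
\item[(H2)] $H_i(x,\cdot)$ is convex;
\item[(H3)] $H_i(x,p)$ lies between two superlinear functions of $|p|$;
\item[(B)] $b_{ij}\le0$ for $j\ne i$, and $\sum_jb_{ij}=0$.
\end{itemize}
The Fenchel transforms $L_i$ have the same properties (H1)--(H3). Solutions are meant in the viscosity sense, $D$ is the gradient in $x$, and $b:=\max_ib_{ii}$.

Let $\Omega$ be the space of c\`adl\`ag paths $\omega:\R_+\to\{1,\dots,m\}$. Let $\PP_i$ be the law of the chain with generator $-B$ started at $i$, and $\EE_i$ the expectation. A \emph{random curve} is a measurable map $\gamma:\Omega\to C([0,T];\R^N)$ with absolutely continuous values such that $\gamma(s)$ depends only on $\omega|_{[0,s]}$. It is \emph{admissible} if its absolute continuity is uniform in $\omega$, in which case its length is bounded uniformly in $\omega$. For bounded Borel $\uu^0$ put
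\[
\A_i(\gamma)=\EE_i\Big[u^0_{\omega(T)}(\gamma(T))+\int_0^TL_{\omega(s)}(\gamma,-\dot\gamma)\dd s\Big].
\]
The random Lax--Oleinik formula is
\begin{equation}\label{LO}\tag{LO}
(\cS(T)\uu^0)_i(x)=\inf\{\A_i(\gamma):\ \gamma\text{ admissible},\ \gamma(0)=x\}.
\end{equation}

We use the following results of \cite{DSZ}, numbered as in its arXiv version.

\begin{theorem}\label{th:known}
Let $\uu^0$ be bounded and uniformly continuous.
\begin{itemize}
\item[(i)] {\rm(Theorems 2.4, 5.7)} The function $\uu(t,\cdot)=\cS(t)\uu^0$ is the unique solution of \eqref{HJS} with datum $\uu^0$ that is bounded and uniformly continuous on each strip $[0,T]\times\R^N$. It is Lipschitz on each strip if $\uu^0$ is Lipschitz.
\item[(ii)] {\rm(Proposition 2.5)} An upper semicontinuous subsolution that is bounded on strips and lies below $\uu^0$ at $t=0$ lies below $\uu$. The symmetric statement holds for lower semicontinuous supersolutions.
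\item[(iii)] {\rm(Proposition 6.3)} For $0\le a<a'\le t$ and every absolutely continuous $\xi$,
\begin{equation}\label{dom}
u_j(t-a,\xi(a))-u_j(t-a',\xi(a'))\le\int_a^{a'}\big[L_j(\xi,-\dot\xi)-(B\uu)_j(t-s,\xi)\big]\dd s .
\end{equation}
For each prescribed value of $\xi(a)$ there is a curve giving equality.
\end{itemize}
\end{theorem}

The jumps from $j$ to $k$ have intensity $-b_{jk}$. Hence, for bounded predictable $\mathbf g:[0,T]\times\Omega\to\R^m$, L\'evy's formula holds (see \cite{Br}):
\begin{equation}\label{levy}
\EE_i\sum_{0<s\le T}\big[g_{\omega(s)}(s)-g_{\omega(s^-)}(s)\big]=-\EE_i\int_0^T(B\mathbf g(s))_{\omega(s)}\dd s .
\end{equation}

The next lemma is a form of the classical reparametrization argument for autonomous integrals, see \cite{DF}.

\begin{lemma}\label{clock}
Let $\uu$ be a bounded Borel function on a strip satisfying \eqref{dom}, and set
\[
K(R)=\|B\uu\|_\infty+\sup_{j,\,x,\,|q|\le R}|L_j(x,2q)-2L_j(x,q)|.
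\]
Let $d:[a,a']\to\R_+$ be Lipschitz, with $a'+d(a')\le t$, $-\frac12\le\dot d\le0$, and $\dot d=0$ a.e.\ on $\{|\dot\xi|>R\}$. Then $\mathbf g(s)=\uu(t-s-d(s),\xi(s))$ satisfies
\[
g_j(a)-g_j(a')\le\int_a^{a'}\big[L_j(\xi,-\dot\xi)-(B\mathbf g)_j\big]\dd s+K(R)\big(d(a)-d(a')\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{dom} to $\xi$ reparametrized by $s+d(s)$ and change variables. With $\vartheta=-\dot d$, convexity gives
\[
(1-\vartheta)L_j\Big(x,\frac q{1-\vartheta}\Big)\le L_j(x,q)+\vartheta\big[L_j(x,2q)-2L_j(x,q)\big].\qedhere
\]
\end{proof}

\section{Regularizing effect}\label{sec:reg}

\begin{theorem}\label{th:reg}
Let $\uu$ be the solution with bounded uniformly continuous datum $\uu^0$, and let $0<t_0<T$.
\begin{itemize}
\item[(i)] On $[t_0,T]\times\R^N$, $\uu$ has a modulus of continuity depending only on the system, $t_0$, $T$ and a bound for $\|\uu^0\|_\infty$.
\item[(ii)] If there are $c>0$ and $\gamma>1$ such that $H_i(x,p)\ge c|p|(\log|p|)^\gamma$ for all $i$, $x$ and large $|p|$, then this modulus is linear.
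\end{itemize}
\end{theorem}

\begin{proof}
Constants depend only on the quantities in the statement. By comparison, $|u_j|\le M$ on the strip. Using segments in \eqref{dom} we get
\begin{equation}\label{oneside}
u_j(t+h,x)\le u_j(t,y)+Ch\qquad\text{if }|x-y|\le h.
\end{equation}
After enlarging $T$, it is therefore enough to estimate
\[
\varpi(t,h)=\sup\big\{|u_j(t',x)-u_j(t'',x)|:\ t\le t'\le t''\le\min(t'+h,T)\big\},
\]
where the supremum is also over $j$ and $x$. We claim that, for $0<\eps\le\min(1,t)$,
\begin{equation}\label{rec}
\varpi(t,h)\le k(\eps)h+2b\eps\,\varpi(t-\eps,h),\qquad k(\eps):=C\big(\eps^{-1}+K(C/\eps)\big).
\end{equation}
This is clear if $h>\eps/4$. Otherwise take $t',t''$ as above and a curve $\xi:[0,\eps]\to\R^N$ from $x$ giving equality in \eqref{dom} at time $t''$. Its action, and hence its length, is bounded. So $S=\{|\dot\xi|\le C/\eps\}$ has measure at least $\eps/2$. Let $d$ decrease from $t''-t'$ to $0$, at a constant rate on $S$ and at rate zero elsewhere. Subtracting the equality from the inequality of Lemma~\ref{clock} gives
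\[
u_j(t',x)-u_j(t'',x)\le K(C/\eps)h+2b\eps\,\varpi(t-\eps,h).
\]
Together with \eqref{oneside} this proves \eqref{rec}. Assertion (i) follows, since $\varpi(t_0,h)\le k(\eps)h+4bM\eps$ for all small $\eps$.

In case (ii) we have $L_j\le C\exp(C|q|^{1/\gamma})$, so $k(\eps)\le C\exp(C\eps^{-1/\gamma})$. Take $\eps_n=c'n^{-\gamma}$ with $\sum_n\eps_n<\min(1,t_0)$ and iterate \eqref{rec}. The remainder $2M\prod_{l\le n}2b\eps_l$ tends to zero, and we obtain
\[
\varpi(t_0,h)\le h\sum_{n\ge1}k(\eps_n)\prod_{l<n}2b\eps_l\le h\sum_{n\ge1}\frac{C^n}{((n-1)!)^\gamma}.
\]
The last series converges.
\end{proof}

\begin{remark}
The proof uses the coupling only through its boundedness and its Lipschitz dependence on $\uu$. With the representation formula of \cite{JWY} in place of Theorem~\ref{th:known}(iii), it applies also to the additive nonlinear couplings in their regularity theorem.
\end{remark}

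\section{Minimal random curves}\label{sec:min}

\begin{theorem}\label{th:min}
Let $\uu^0$ be bounded and lower semicontinuous. For every $T>0$, $x\in\R^N$ and $i$, the functional $\A_i$ attains its minimum among all random curves starting at $x$, and this minimum equals $(\cS(T)\uu^0)_i(x)$. If $\uu^0$ is Lipschitz, the minimizer can be taken admissible.
\end{theorem}

The minimizer is the concatenation introduced in \cite[Section 6]{DSZ}. We prove its optimality without differentiating the solution.

\subsection{Deterministic minimization}
Choose bounded Lipschitz data $\uu^{0,n}$ increasing to $\uu^0$. The solutions $\uu^n$ increase to a function $\uu$, bounded on $[0,T]\times\R^N$, with $\uu(0,\cdot)=\uu^0$. By Theorem~\ref{th:reg}(i), the convergence is locally uniform for $t>0$, and $\uu$ is continuous there. By dominated convergence, $\uu$ satisfies \eqref{dom}.

For $a\in[0,T)$, let $\Gamma_j(a,y)$ be the set of absolutely continuous curves on $[0,T]$ that equal $y$ on $[0,a]$ and give equality in \eqref{dom} with $a'=t=T$. They also give equality on every subinterval of $[a,T]$. Their actions are uniformly bounded, so all these curves are equi--absolutely continuous.

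\begin{lemma}\label{select}
There is a Borel map $\Xi$ with $\Xi(a,y,j)\in\Gamma_j(a,y)$ for all $a,y,j$.
\end{lemma}

\begin{proof}
Let $(a_n,y_n)\to(a,y)$ with $a<T$. Let $\xi_n$ belong either to $\Gamma_j(a_n,y_n)$ for all $n$, or to the corresponding set for $\uu^n$, which is nonempty. Along a subsequence, $\xi_n\to\xi$ uniformly and $\dot\xi_n\to\dot\xi$ weakly in $L^1$. In the equality defining $\xi_n$, the value at $(T-a_n,y_n)$ and the coupling integral converge. The integral of $L_j$ is lower semicontinuous \cite[Theorem 3.6]{BGH}. So is the terminal term, because $\uu^{0,n}$ increases to $\uu^0$. Thus $\xi$ satisfies the reverse of \eqref{dom}, and $\xi\in\Gamma_j(a,y)$.

Hence $\Gamma_j$ is upper semicontinuous with nonempty compact values. Such a map has a Borel selection \cite[Chapter III]{CV}.
\end{proof}

\subsection{Random minimization}
Let $\gamma$ be a random curve starting at $x$. Let $d$ be an adapted process with $d(0)=h$ and $d(T)=0$ that satisfies, along each path, the conditions of Lemma~\ref{clock} for a fixed $R$. Then $\mathbf g(s)=\uu(T-s-d(s),\gamma(s))$ is bounded and predictable. Summing the inequality of the lemma over the intervals where $\omega$ is constant gives, $\PP_i$--a.s.,
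\begin{multline*}
u_i(T-h,x)-u^0_{\omega(T)}(\gamma(T))+\sum_{0<s\le T}\big[g_{\omega(s)}(s)-g_{\omega(s^-)}(s)\big]\\
\le\int_0^T\big[L_{\omega(s)}(\gamma,-\dot\gamma)-(B\mathbf g)_{\omega(s)}\big]\dd s+K(R)h .
\end{multline*}
By \eqref{levy}, the sum and the coupling term cancel in expectation. Therefore
\begin{equation}\label{verif}
u_i(T-h,x)\le\A_i(\gamma)+K(R)h .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:min}]
Taking $d=0$ gives $u_i(T,x)\le\A_i(\gamma)$ for every random curve from $x$. Let $\tau_0=0$, and let $\tau_k$ be the $k$--th jump time of $\omega$, truncated at $T$. Set $\eta(0)=x$ and, as long as $\tau_k<T$,
\[
\eta=\Xi\big(\tau_k,\eta(\tau_k),\omega(\tau_k)\big)\quad\text{on }[\tau_k,\tau_{k+1}].
\]
This is a random curve, since each path has finitely many jumps and $\Xi$ is Borel. For $\gamma=\eta$ and $d=0$, all the inequalities that we summed are equalities. Thus $\A_i(\eta)=u_i(T,x)$.

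The stopped curve $\eta^n(s)=\eta(\min(s,\tau_n))$ consists of at most $n$ equi--absolutely continuous arcs and a constant arc. It is therefore admissible. Since $\uu^0$ and $L_j(\cdot,0)$ are bounded and $L_j$ is bounded below,
\[
\A_i(\eta^n)\le\A_i(\eta)+C\,\PP_i(\tau_n<T)\longrightarrow\A_i(\eta).
\]
So the minimum equals the infimum in \eqref{LO}.

If $\uu^0$ is Lipschitz, so is $\uu$. Equality in \eqref{dom} on subintervals then gives $L_j(\xi,-\dot\xi)\le C(1+|\dot\xi|)$ a.e. Thus $\dot\eta$ is bounded uniformly in $\omega$.
\end{proof}

The number of arcs in $\eta$ is not bounded in $\omega$, and for non--Lipschitz data we make no claim that $\eta$ is admissible. The existence of an admissible minimizer in fact forces some regularity.

\begin{prop}\label{necessary}
If the infimum in \eqref{LO} is attained by an admissible curve, then $u_i(T-h,x)-u_i(T,x)\le Ch$ for $0\le h\le T/4$.
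\end{prop}

\begin{proof}
The length of such a curve $\gamma$ is bounded uniformly in $\omega$. So there is $R$ such that $|\dot\gamma|\le R$ on a set of times of measure at least $T/2$, for every $\omega$. Apply \eqref{verif} with
\[
d(s)=h-\frac{2h}T\min\Big\{\frac T2,\ \big|\{r\le s:|\dot\gamma(r)|\le R\}\big|\Big\}.\qedhere
\]
\end{proof}

\section{A Tonelli system with no regularizing effect}\label{sec:counter}

In this section $m=2$, $(B\uu)_1=u_1-u_2$ and $(B\uu)_2=u_2-u_1$. We call a Hamiltonian on a flat torus \emph{Tonelli} if it is $C^\infty$ and superlinear, with $\partial^2_{pp}H$ positive definite. Its periodic lift satisfies (H1)--(H3).

\begin{theorem}\label{th:counter}
Let $N\ge3$ and $T>0$. There are Tonelli Hamiltonians $H_1,H_2$ on $\T^N\times\R^N$, a continuous datum $\uu^0$ and a continuous curve $X:[0,T]\to\T^N$ such that the solution of \eqref{HJS} satisfies
\begin{equation}\label{blow}
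\limsup_{h\to0^+}\frac{u_i(t-h,X(t))-u_i(t,X(t))}h=+\infty\qquad\text{for }t\in(0,T],\ i=1,2.
\end{equation}
Consequently $\uu(t,\cdot)$ is not Lipschitz for any $t\in[0,T)$. Moreover, for $t\in(0,T]$, no admissible curve attains the infimum defining $(\cS(t)\uu^0)_i(X(t))$.
\end{theorem}

The two consequences follow from \eqref{blow} by Theorem~\ref{th:known}(i) and Proposition~\ref{necessary}.

\subsection{Configurations and carriers}
Put $J=[0,T]$, $\iota_1=1$ and $\iota_2=-1$. We work on a torus $\T=\R^N/\ell\mathbb Z^N$; the period can be reduced to $1$ by rescaling $x$. For smooth $\uu:\R\times\T\to\R^2$ let
\[
\Lambda_i[\uu](t,x,q)=\partial_tu_i+\la q,Du_i\ra+(B\uu)_i .
\]
Thus $\uu$ is a subsolution exactly when $\Lambda_i[\uu](t,x,q)\le L_i(x,q)$ for all $i$ and $q$.

We say that a smooth function $F$ \emph{peaks} at $t\in\R$ if $F'(t)=0$, $F''(t)<0$, and $F(t')<F(t)$ for all $t'\in J\setminus\{t\}$. This property is stable under small perturbations of $t$, and of $F$ in $C^2$, that preserve $F'(t)=0$. For a compact family it gives $F(t')\le F(t)-c|t'-t|^2$ on $J$, with a uniform $c>0$.

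A vector $q$ \emph{calibrates} $u_i$ at $(t,x)$ if $\partial_tDu_i(t,x)\ne0$ and $\Lambda_i[\uu](\cdot,x,q)$ peaks at $t$. The calibrating vectors form a convex, relatively open subset of the hyperplane $\{q:\partial_t\Lambda_i[\uu](t,x,q)=0\}$. By orthogonal projection on these hyperplanes, a calibrating vector extends to a smooth calibrating field near $(t,x)$.

For smooth $\theta:\T\to\R$ we write $W=\{(t,x)\in J\times\T:t\le\theta(x)\}$.

\begin{definition}
A \emph{configuration} $(H,\uu,\theta)$ consists of a pair $H=(H_1,H_2)$ of Tonelli Hamiltonians and smooth $\uu,\theta$ such that, with $V_i=\partial_pH_i(x,Du_i)$ and $i=1,2$:
\begin{itemize}
\item[(C1)] $\partial_tu_i+H_i(x,Du_i)+(B\uu)_i\le0$ on $J\times\T$, with equality on a neighborhood of $W$ in $\R\times\T$;
\item[(C2)] $\la V_i,D\theta\ra<1$ at every point of $J\times\T$ where equality holds;
\item[(C3)] $V_i$ calibrates $u_i$ at every point of $W$.
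\end{itemize}
A \emph{carrier of slope greater than $\lambda$} is a smooth curve $X:J\to\T$ with $\theta(X(s))=s$, together with a smooth unit vector $E(s)$ never parallel to $\dot X(s)$, such that for all $s\in J$:
\begin{itemize}
\item[(C4)] $\partial_tDu_1$ and $\partial_tDu_2$ are linearly independent at $(s,X(s))$;
\item[(C5)] for $i=1,2$, the function $\iota_i\la E(s),Du_i(\cdot,X(s))\ra$ peaks at $s$, with value greater than $\lambda$.
\end{itemize}
\end{definition}

Below, $\alpha:\R_+\to\R$ is a convex, nondecreasing, Lipschitz function. Given $H$ and $\lambda'>0$, we put
\[
G_i(x,q)=\max_{|p|\le\lambda'}\big(\la p,q\ra-H_i(x,p)\big),
\]
which is convex and $\lambda'$--Lipschitz in $q$. The next proposition, proved in Appendix~\ref{app}, produces Hamiltonians from calibrating fields.

\begin{prop}\label{realize}
Let $\uu$ and $\theta$ be smooth. For $i=1,2$, suppose that
\begin{equation}\label{floor}
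\partial_tu_i+\alpha(|Du_i|)+(B\uu)_i<0\quad\text{on }J\times\T,
\end{equation}
and that near $W$ there is a smooth field $V_i$ calibrating $u_i$, with $\la V_i,D\theta\ra<1$. Then there is a configuration $(\wt H,\uu,\theta)$ with $\wt H_i>\alpha(|p|)$.

Suppose in addition that $H_i>\alpha(|p|)$ are Tonelli, $0\le\lambda<\lambda'$, and:
\begin{itemize}
\item[(a)] if $t\in J$ and $q=\partial_pH_i(x,p)$ with $|p|\le\lambda'$, then $\Lambda_i[\uu](t,x,q)\le L_i(x,q)$, and equality implies $\la q,D\theta\ra<1$;
\item[(b)] each point of $W$ either satisfies $\Lambda_i[\uu](t,x,V_i)>G_i(x,V_i)$, or has a neighborhood where $\partial_tu_i+H_i(x,Du_i)+(B\uu)_i=0$ and $V_i=\partial_pH_i(x,Du_i)$.
\end{itemize}
Then one can take $\wt H=H$ for $|p|\le\lambda$.
\end{prop}

\subsection{Increasing the slope}

\begin{prop}\label{step}
Let $(H,\uu,\theta)$ be a configuration with $H_i>\alpha(|p|)$ and with a carrier $X$ of slope greater than $\lambda\ge0$. For all $\wt\lambda,\eps>0$ there is a configuration $(\wt H,\wt\uu,\wt\theta)$ with a carrier $\wt X$ of slope greater than $\wt\lambda$ such that:
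\begin{itemize}
\item $\wt H_i>\alpha(|p|)$, and $\wt H=H$ for $|p|\le\lambda$;
\item $\wt\uu$, $\wt\theta$, $\wt X$ are uniformly $\eps$--close to $\uu$, $\theta$, $X$ on $J\times\T$, $\T$, $J$, respectively.
\end{itemize}
\end{prop}

\begin{proof}
Write $\Lambda_i=\Lambda_i[\uu]$. Parameters are fixed in the order in which they appear, and the last one is $\tau$. Curves are defined on compact intervals containing $J$ in their interior, which we shrink when necessary.

\medskip\noindent\emph{Step 1: constants.}
Fix $\lambda'>\lambda$ such that the slope of the carrier is still greater than $\lambda'$. Let $R$ exceed the Lipschitz constant of $\alpha$, the maximum of $1+|V_i|$ on $J\times\T$, and the maximum of $|\partial_pH_i|$ on $\{|p|\le\lambda'\}$. Let $Z_i\subset J\times\T$ be the set where equality holds in (C1). By (C2) there are $c_0\in(0,1/4)$ and an open neighborhood $\cZ_i\subset\{|q|<R\}$ of $\{(t,x,V_i(t,x)):(t,x)\in Z_i\}$ on which $\la q,D\theta\ra\le1-2c_0$.

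Extend $X$ and $E$ slightly beyond $J$, keeping $\theta(X(s))=s$. Let $E(t,x)$ be the normalized projection of $E(t)$ on $\{\partial_tDu_1,\partial_tDu_2\}^\perp$. The graph of $X|_J$ has a compact neighborhood $\cN_0$ on which equality holds in (C1), $V_i$ calibrates $u_i$, and (C4), (C5) hold with the vector $E(t,x)$ and the bound $\lambda'$. In particular $|Du_i|>\lambda'$ there, so strict convexity gives
\begin{equation}\label{aboveG}
\Lambda_i(t,x,V_i)=L_i(x,V_i)>G_i(x,V_i)\quad\text{on }\cN_0 .
\end{equation}
Equality in $\Lambda_i\le L_i$ requires $(t,x)\in Z_i$ and $q=V_i$. By compactness there is $c_1>0$ such that, for $t\in J$ and $q=\partial_pH_i(x,p)$ with $|p|\le\lambda'$,
\begin{equation}\label{margin}
\Lambda_i(t,x,q)\le L_i(x,q)-c_1\qquad\text{if }(t,x,q)\notin\cZ_i\text{ or }(t,x)\in\cN_0 .
\end{equation}

\medskip\noindent\emph{Step 2: a faster curve.}
Since $N\ge3$, there is a smooth $E'(r)$ orthogonal to $D\theta(X(r))$ such that $\dot X,E',E$ are linearly independent. By the implicit function theorem there is a smooth map $\Theta(r,w)$, for small $w$, with $\theta(\Theta(r,w))=r$, $\Theta(r,0)=X(r)$ and $\partial_w\Theta(r,0)=E'(r)$. For large $\nu$ define $\phi$ by
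\[
\phi(0)=0,\qquad\phi'(r)=\frac{1+\nu\cos^2(\nu^2r)}{\sqrt\nu+\nu\cos^2(\nu^2r)}\in(0,1],
\]
and put
\[
\wt X(\phi(r))=\Theta\big(r,\nu^{-1}\sin(\nu^2r)\big),\qquad\theta_1=\phi\circ\theta .
\]
As $\nu\to\infty$, $\phi$ tends locally uniformly to the identity, so $\wt X\to X$ and $\theta_1\to\theta$ uniformly. We have $\theta_1(\wt X(s))=s$, and $\la q,D\theta_1\ra\le1-2c_0$ on $\cZ_i$. The component of $\wt X'(s)$ orthogonal to $E(s,\wt X(s))$ has length at least
\[
c\,\big(1+\nu|\cos(\nu^2r)|\big)/\phi'(r)\ge c\sqrt\nu .
\]
Fix $\nu$ so large that this exceeds $8R$ and the graph of $\wt X$ lies in the interior of $\cN_0$.

By (C4) there is a smooth $Y_0(s)$ with $\partial_t\Lambda_i(s,\wt X(s),\wt X'+\iota_iY_0)=0$ for both $i$. Put
\[
Y=Y_0+M\,E(s,\wt X(s)),\qquad q_i=\wt X'+\iota_iY .
\]
For large $M$, (C5) shows that $q_i$ calibrates $u_i$ at $(s,\wt X(s))$ and that $\Lambda_i>G_i$ at $q_i$. Also, the component of $\wt X'$ orthogonal to $Y$ has length at least $4R$. So there is a smooth $n(s)$ with $\la n,Y\ra=0$, $\la n,\wt X'\ra=1$ and $|n|\le1/(4R)$.

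\medskip\noindent\emph{Step 3: the function $\wt\theta$ and the new velocities.}
Let $n_1,\dots,n_{N-2}$ be a smooth orthonormal frame of $\{n,Y\}^\perp$. The curve $\wt X$ is injective, so
\[
(s,y,z)\mapsto\wt X(s)+yY(s)+\sum_lz_ln_l(s)
\]
defines coordinates near it. On the curve, $Ds=n$, $q_i=\partial_s+\iota_i\partial_y$ and $s=\theta_1$.

Set $\wt\theta=\theta_1+\chi_0\,(s-\theta_1)$, where $\chi_0\in[0,1]$ equals $1$ near $\wt X(J)$ and is supported in a thin tube. We take for $\chi_0$ a fixed cutoff in $s$ times a logarithmic cutoff in $|(y,z)|$. Since $s-\theta_1=O(|(y,z)|)$, the term $(s-\theta_1)D\chi_0$ is then as small as we please. Up to this term, $D\wt\theta$ is a convex combination of $D\theta_1$ and $Ds$. Hence
\begin{equation}\label{space}
\la q,D\wt\theta\ra\le1-c_0\quad\text{on }\cZ_i .
\end{equation}
We take $\wt\theta$ so close to $\theta$ that the corresponding set $\wt W$ lies in the neighborhood of $W$ where equality holds in (C1) and $V_i$ calibrates $u_i$. Let $\mathcal O$ be a neighborhood of $\wt X(J)$ on which $\wt\theta=s$ and $|D\wt\theta|\le1/(2R)$.

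On the graph of $\wt X$, the vector $q_i-V_i$ is orthogonal to $\partial_tDu_i\neq0$ but not to $D\wt\theta$, so these last two vectors are independent. Projecting $q_i$ on $\{q:\partial_t\Lambda_i=0,\ \la q,D\wt\theta\ra=1\}$ gives a smooth field $V_i'(t,x)$ near this graph. It calibrates $u_i$ and satisfies
\begin{equation}\label{Vprime}
\begin{gathered}
\la V_i',D\wt\theta\ra=1,\qquad\Lambda_i(t,x,V_i')>G_i(x,V_i'),\\
V_i'=\partial_s+\iota_i\partial_y+O(|y|+|z|+|t-s|).
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 4: amplitudes.}
Let $f(w)=(1+w)^3\exp(-1/(1-w^2))$ for $|w|<1$, and $f=0$ elsewhere. Let $f_1$ be a nonincreasing cutoff equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $f_2$ be a cutoff equal to $1$ near $J$. With $\rho(s)=r_0\e^{-\Gamma_0s}$ put
\[
a_i=\e^{-\Gamma s}f(\iota_iy/\rho)\,f_1(|z|/\rho)^{10}f_2(s)^{10}.
\]
For small $r_0$, and $f_2$ supported close to $J$, the common support of $a_1,a_2$ is a thin tube in $\mathcal O$. Checking each factor, we find
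\begin{equation}\label{amp1}
|Da_i|+a_1+a_2\le Ca_i^{9/10}.
\end{equation}
We claim that, for suitable $\Gamma_0$, $r_0$, $\Gamma$, and with $\mathbf a=(a_1,a_2)$,
\begin{equation}\label{amp2}
\la V_i'(t,x),Da_i\ra+(B\mathbf a)_i\le-a_i\qquad\text{if $s$ is near $J$ and }|t-s|\le\rho .
\end{equation}
On the support, the error in \eqref{Vprime} is at most $C_0\rho$, with $C_0$ independent of $r_0$ and $\Gamma_0$. Take $\Gamma_0=2C_0$. Then $|z|/\rho$ is nondecreasing along $V_i'$ wherever it is at least $1/2$. For small $r_0$, the derivative of $w=\iota_iy/\rho$ along $V_i'$ lies in $[0,2/\rho]$. So \eqref{amp2} follows from
\[
\frac2{\min\rho}\max(f'(w),0)\le f(-w)+(\Gamma-2)f(w).
\]
This holds near $w=-1$, where $f'(w)/f(-w)\to0$. It holds near $w=1$, where $f'\le0$. It holds in between if $\Gamma$ is large.

Properties \eqref{amp1} and \eqref{amp2} survive multiplication of $\mathbf a$ by a positive constant. On $\wt X(J)$ we have
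\begin{equation}\label{amp3}
a_1=a_2=:a>0,\qquad\partial_za_i=0,\qquad\partial_ya_i=3\iota_ia/\rho .
\end{equation}

\medskip\noindent\emph{Step 5: the perturbation.}
Let $\chi\in[0,1]$ be supported in $\mathcal O$ and equal to $1$ near $\operatorname{supp}a_i$. Put
\[
C_1=2R\|D\chi\|_\infty/c_0,\qquad C_2=R\|D\chi\|_\infty+C_1R\|D\wt\theta\|_\infty .
\]
Choose $\delta\in(0,1)$ such that
\[
2C_2\delta<\min\big\{c_1,\ \min_{i,x,p}\,(H_i(x,p)-\alpha(|p|))\big\},\qquad\delta\big(2+C_1\max_{J\times\T}|t-\wt\theta|\big)<\eps .
\]
Rescale $\mathbf a$ so that $a_i\le\delta/500$. Choose $\mu$ with
\begin{equation}\label{mu}
\mu a\ge\wt\lambda+20\big(1+\max_i\|Du_i\|_{L^\infty(J\times\T)}\big)\quad\text{on }\wt X(J).
\end{equation}
Let $\chi_1$ be a compactly supported cutoff equal to $1$ near the origin, and set
\[
\zeta=\mu\eta^2\sin(z_1/\eta^2)\,\chi_1(y/\eta,z/\eta),\qquad A^1_i=a_i(1-2\iota_i\zeta),\qquad A^2_i=a_i(1+\iota_i\zeta).
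\]
As $\eta\to0$, we have $\zeta=O(\eta^2)$ and, by \eqref{Vprime}, $\la V_i',D\zeta\ra=O(\eta+|t-s|)$. For $s$ near $J$, the $a_i$ are bounded away from zero on the support of $\zeta$. Let $m_0$ be the left--hand side of \eqref{amp2}, and let $m_l$ be the same expression with $\mathbf A^l=(A^l_1,A^l_2)$ in place of $\mathbf a$. We can therefore fix $\eta$ so small that $|A^l_i-a_i|\le a_i/10$ and
\begin{equation}\label{ml}
|m_l-m_0|\le a_i/10\le|m_0|/10\qquad(l=1,2)
\end{equation}
whenever $s$ is near $J$ and $|t-s|$ is small.

Let $\psi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Let $\Psi$ be smooth and vanish on $(-\infty,1]$, with $0\le\Psi'\le1$ and $\Psi'=1$ on $[2,\infty)$. For small $\tau>0$ put
\[
\sigma=\frac{t-\wt\theta(x)}\tau,\qquad\psi_\tau(\sigma)=\psi(\sigma+\tau^{-1/2})-\psi(\sigma),\qquad\Phi_i=A^1_i\e^\sigma+A^2_i\e^{2\sigma},
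\]
and define $\wt\uu=\uu-\vv$, where
\[
v_i=\psi_\tau(\sigma)\Phi_i+\delta\psi(\sigma)\chi+C_1\delta\tau\Psi(\sigma).
\]
The first term is the new front. The other two vanish near $\wt W$, and serve to keep $\wt\uu$ a subsolution behind the front.

For $\sigma\le3$ we have $0\le\Phi_i\le\delta\chi$, so $|v_i|<\eps$ on $J\times\T$. The first term is supported in
\[
\cN=\{(t,x):x\in\operatorname{supp}a_i,\ |t-\wt\theta(x)|\le\sqrt\tau\}.
\]
For a thin tube and small $\tau$, this set lies in the interior of $\cN_0$ and in the domain of $V_i'$. From now on, $O(\cdot)$ and $o(1)$ refer to $\tau\to0$ and are uniform in the other variables.

With $\kappa=\kappa(q)=(1-\la q,D\wt\theta\ra)/\tau$ we compute
\begin{align*}
\Lambda_i[\vv]={}&\psi_\tau\Lambda_i[\Phi]+\kappa\big[\psi'(\sigma+\tau^{-1/2})\Phi_i+\psi'(\sigma)(\delta\chi-\Phi_i)\big]\\
&+\delta\big[\psi\la q,D\chi\ra+C_1\tau\kappa\Psi'\big],\\
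\Lambda_i[\Phi]={}&k_1(q)\e^\sigma+k_2(q)\e^{2\sigma},\qquad k_l(q):=l\kappa A^l_i+\la q,DA^l_i\ra+(B\mathbf A^l)_i .
\end{align*}
The first bracket is nonnegative and supported in $\mathcal O$. By the choice of $C_1$ and $\chi$,
\begin{equation}\label{low1}
\Lambda_i[\vv]\ge\psi_\tau\Lambda_i[\Phi]\quad\text{if }\
\begin{cases}|q|\le R\text{ and }\la q,D\wt\theta\ra\le1-c_0/2,\text{ or}\\ a_i(x)>0\text{ and }\la q,D\wt\theta\ra\le1.\end{cases}
\end{equation}
If $|q|\le R$, then $\kappa\ge1/(2\tau)$ on $\mathcal O$. By \eqref{amp1}, $k_l\ge ca_i/\tau-Ca_i^{9/10}\ge-C\tau^9$. Therefore
\begin{equation}\label{low2}
\psi_\tau\Lambda_i[\Phi]\ge-O(\tau^9),\qquad\Lambda_i[\vv]\ge-C_2\delta-O(\tau^9)\qquad\text{for }|q|\le R.
\end{equation}

\medskip\noindent\emph{Step 6: calibration of $\wt\uu$.}
Write $\wt\Lambda_i=\Lambda_i[\wt\uu]=\Lambda_i-\Lambda_i[\vv]$. Fix $i$ and $(t,x)\in\wt W$, so that $\sigma\le0$. We find a vector $q$ that calibrates $\wt u_i$ at $(t,x)$, with $\la q,D\wt\theta\ra<1$, and with $\wt\Lambda_i>G_i$ at $q$ if $(t,x)\in\cN$.

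\smallskip\emph{Case 1: $a_i(x)\e^\sigma\le\tau^8$.}
Then $a_i^{9/10}\e^\sigma\le\tau^{36/5}$. By \eqref{amp1}, for $|t'-t|\le\tau$ and bounded $q$, the function $\Lambda_i[\vv](t',x,q)$ and its first two time derivatives are $O(\tau^4)$. So is $\partial_tDv_i$. In particular $\partial_tD\wt u_i(t,x)$ is bounded away from zero.

Let $q$ be the projection of $V_i(t,x)$ on $\{\partial_t\wt\Lambda_i(t,x,\cdot)=0\}$. Then $q=V_i+O(\tau^4)$, and $q=V_i$ if $(t,x)\notin\cN$. The function $F=\wt\Lambda_i(\cdot,x,q)$ satisfies $F'(t)=0$, and $F''<0$ on $[t-\tau,t+\tau]$. For the other $t'\in J$, \eqref{space}, \eqref{low1} and \eqref{low2} give
\[
F(t')\le\Lambda_i(t',x,V_i(t,x))+O(\tau^4)\le F(t)-c\tau^2+O(\tau^4)<F(t).
\]
Thus $q$ calibrates $\wt u_i$. The two inequalities required of $q$ follow from \eqref{space} and \eqref{aboveG}.

\smallskip\emph{Case 2: $a_i(x)\e^\sigma>\tau^8$.}
Now $a_i(x)>\tau^8$ and $|\sigma|\le8\log(1/\tau)$. So $(t,x)\in\cN$, $\vv=\Phi$ near $(t,x)$, and \eqref{ml} applies. The functions $k_l$ are affine in $q$. We follow them along the segment from $V_i'(t,x)$ to $V_i(t,x)$.

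At $V_i'$ we have $\kappa=0$, so $k_l=m_l<0$ and $k_2/k_1\le11/9$. At $V_i$ we have $\kappa\ge1/(2\tau)$, while $a_i^{9/10}\le\tau^{-4/5}a_i$. Hence $k_l=l\kappa A^l_i(1+o(1))>0$, and $k_2/k_1>3/2$. It follows that $k_2$ vanishes strictly before $k_1$. Between the two zeros, $k_1<0<k_2$ and $-k_1/(2k_2)$ takes every positive value. Choose $q$ there with $-k_1/(2k_2)=\e^\sigma$.

For this $q$, the function $\Lambda_i[\Phi](\cdot,x,q)$ attains its global minimum at $t$, and the minimum is negative. Also $\la q,D\wt\theta\ra<1$. By \eqref{low1}, $\Lambda_i[\vv](\cdot,x,q)$ attains its global minimum at $t$ as well. Being a convex combination of $V_i$ and $V_i'$, the vector $q$ calibrates $u_i$ and satisfies $\Lambda_i>G_i$. Hence $\wt\Lambda_i(\cdot,x,q)$ peaks at $t$, and $\wt\Lambda_i>\Lambda_i>G_i$ at $(t,x,q)$. Finally,
\[
\partial_t\wt\Lambda_i(t,x,V_i')=-\tau^{-1}(m_1\e^\sigma+2m_2\e^{2\sigma})>0=\partial_t\wt\Lambda_i(t,x,q),
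\]
which shows that $\partial_tD\wt u_i\ne0$.

\medskip\noindent\emph{Step 7: the Hamiltonians.}
We apply Proposition~\ref{realize} to $\wt\uu$ and $\wt\theta$. Near points of $\wt W\setminus\cN$ we have $\vv=0$, and we use the field $V_i$. Near points of $\wt W\cap\cN$ we extend the vectors of Step~6 to smooth calibrating fields on open subsets of $\cN_0$. All the conditions involved are convex in $q$. So a partition of unity gives a calibrating field $\wt V_i$ near $\wt W$ with $\la\wt V_i,D\wt\theta\ra<1$. It satisfies the first alternative of (b) in $\cN_0$, by \eqref{aboveG}, and the second one outside $\cN_0$.

To check (a), let $q=\partial_pH_i(x,p)$ with $|p|\le\lambda'$. If \eqref{margin} applies, then $\wt\Lambda_i<L_i$ by \eqref{low2}. Otherwise $(t,x,q)\in\cZ_i$ and $(t,x)\notin\cN$. In that case \eqref{space} holds, and \eqref{low1} gives $\wt\Lambda_i\le\Lambda_i\le L_i$.

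To check \eqref{floor}, let $q$ be a subgradient of $\alpha(|\cdot|)$ at $D\wt u_i$. Then $|q|\le R$, and by (C1) and \eqref{low2},
\begin{align*}
\partial_t\wt u_i+\alpha(|D\wt u_i|)+(B\wt\uu)_i&\le\partial_tu_i+\alpha(|Du_i|)+(B\uu)_i-\Lambda_i[\vv](t,x,q)\\
&\le\alpha(|Du_i|)-H_i(x,Du_i)+2C_2\delta<0 .
\end{align*}
We obtain a configuration $(\wt H,\wt\uu,\wt\theta)$ with $\wt H_i>\alpha(|p|)$, and with $\wt H=H$ for $|p|\le\lambda$.

\medskip\noindent\emph{Step 8: the new carrier.}
Let $s\in J$ and $x=\wt X(s)$. Put $g(\sigma)=2\e^\sigma-\e^{2\sigma}$, so that
\[
\Phi_i=a_i(\e^\sigma+\e^{2\sigma})-\iota_ia_i\zeta g(\sigma).
\]
We have $g(0)=1$ and $g'(0)=0$, and at $x$ we have $\zeta=0$ and $\partial_{z_1}\zeta=\mu$. By \eqref{amp3}, at the point $(s,x)$,
\[
\partial_s\partial_t\wt u_i=\frac{5a}{\tau^2}+O(\tau^{-1}),\qquad\partial_y\partial_t\wt u_i=-\frac{9\iota_ia}{\rho\tau}+O(1),\qquad\partial_{z_1}\partial_t\wt u_i=O(1).
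\]
This proves (C4). It also gives a vector $\wt E=\partial_{z_1}+O(\tau^2)\partial_s+O(\tau)\partial_y$, smooth in $s$, that is orthogonal to both $\partial_tD\wt u_i$. Since $\wt E=n_1+O(\tau)$, it has length $1+O(\tau)$ and is not parallel to $\wt X'$. Moreover
\[
\iota_i\la\wt E,D\wt u_i(s+\tau\sigma,x)\ra=\iota_i\partial_{z_1}u_i(s+\tau\sigma,x)+\mu a\,\psi_\tau(\sigma)g(\sigma)+O(\tau).
\]
The error is uniform for $s+\tau\sigma\in J$, and is $O(\tau)$ in $C^2$ on $\{|\sigma|\le1/2\}$. The left--hand side has a critical point at $\sigma=0$, by the choice of $\wt E$. Now $g''\le-1/4$ for $|\sigma|\le1/2$, and $\psi_\tau g\le0.85$ for $|\sigma|\ge1/2$. By \eqref{mu}, the left--hand side therefore peaks at time $s$, with value greater than $\wt\lambda|\wt E|$. Normalizing $\wt E$ gives (C5).
\end{proof}

\subsection{The limit}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
We first construct one configuration with a carrier. On $\R\times\R^N$ let
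\[
u_1=tx_1+(1-t^2)x_3,\qquad u_2=tx_2-(1-t^2)x_3,\qquad\theta=T+1-c\log(1+|x|^2).
\]
The function $\Lambda_i[\uu](\cdot,x,q)$ is a quadratic polynomial whose two leading coefficients can be prescribed through the coordinates $q_i$ and $q_3$. So there is $V_i(t,x)$, affine in $(t,x)$, for which this polynomial equals $2tt'-(t')^2$ up to an additive constant. It calibrates $u_i$, and $\la V_i,D\theta\ra<1$ on $J\times\R^N$ if $c$ is small.

Define $X(s)$ on the ray through $(1,1,0,\dots,0)$ by $\theta(X(s))=s$. Let $E(s)$ be the unit vector along $(2s,-2s,1,0,\dots,0)$. Then $\iota_i\la E,Du_i(t,\cdot)\ra$ is a positive multiple of $1+2st-t^2$. So (C4) and (C5) hold with $\lambda=0$.

The set $W$ is compact. Away from it we modify $\uu$ and $\theta$ to be constant outside a large ball, keeping $\theta<0$, and we regard them as functions on a large torus. Proposition~\ref{realize}, with $\alpha_0(r)=r-C$ and $C$ large, gives a configuration with a carrier of positive slope.

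Iterating Proposition~\ref{step}, we get configurations $(H^k,\uu^k,\theta^k)$, for $k\ge0$, with carriers $X^k$ of slope greater than $k$, such that
\[
H^{k+1}=H^k\ \text{ for }|p|\le k,\qquad H^k_i>\alpha_k(|p|).
\]
(In this proof $\uu^k$ always denotes the function of stage $k$.) Here $\alpha_{k+1}(r)=\max\{\alpha_k(r),(k+2)r-C_{k+1}\}$, where the constant $C_{k+1}$ is chosen after $H^{k+1}>\alpha_k(|p|)$ has been constructed. The $H^k$ stabilize on bounded sets to a limit $H$. This limit is Tonelli, because $H_i\ge\alpha_k(|p|)$ for every $k$. We take the errors $\eps_k$ with sum at most $1$. Then $\uu^k$, $\theta^k$, $X^k$ converge uniformly to continuous limits $\uu^\infty$, $\theta^\infty$, $X$, and $\theta^\infty(X(s))=s$.

On the carrier $|Du_i^k|>k$, so (C1) and $H_i^k>\alpha_0(|p|)$ give $-\partial_tu^k_i(s,X^k(s))\ge k-C$, with $C$ independent of $k$. Hence, for $k\ge1$, there is $h_k\in(0,\min(T,1/k))$ such that
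\[
u^k_i(s-h_k,X^k(s))-u^k_i(s,X^k(s))>(k-C-1)h_k\qquad\text{for }s\in[h_k,T].
\]
We choose the later errors so small that the same inequality holds for $\uu^\infty$ and $X$, with $k-C-2$ in place of $k-C-1$. Thus $\uu^\infty$ satisfies \eqref{blow}.

Let $\uu$ be the solution for $H$ with datum $\uu^\infty(0,\cdot)$. It remains to show that $\uu=\uu^\infty$ at the points appearing in \eqref{blow}. Let $C_*$ exceed all $|u^k_i|$ on $J\times\T$ and all $|H^k_i(x,0)|$. Let $W^k$ be the set associated with $\theta^k$. Define two functions on $[0,\infty)\times\T$:
\begin{itemize}
\item $\underline\uu^k$ equals $\uu^k$ on $J\times\T$, and has components $-C_*(1+t)$ elsewhere;
\item $\overline\uu^k$ equals $\uu^k$ on $W^k$, and has components $C_*(1+t)$ elsewhere.
\end{itemize}
By (C1), $\underline\uu^k$ is an upper semicontinuous subsolution for $H^k$.

The function $\overline\uu^k$ is a lower semicontinuous supersolution. This is clear outside $W^k$. Let $\varphi$ be a subtangent to its $i$--th component at $(t,x)\in W^k$, with $t>0$. By (C2), $(t-r,x-rV_i)\in W^k$ for small $r>0$. Hence
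\[
\partial_t\varphi+\la V_i,D\varphi\ra\ge\partial_tu^k_i+\la V_i,Du^k_i\ra=L^k_i(x,V_i)-(B\uu^k)_i ,
\]
and Fenchel's inequality gives $\partial_t\varphi+H^k_i(x,D\varphi)+(B\uu^k)_i\ge0$.

By stability, the upper half--relaxed limit of $\underline\uu^k$ is a subsolution for $H$, and the lower half--relaxed limit of $\overline\uu^k$ is a supersolution. On $J\times\T$ the first equals $\uu^\infty$ and the second is at least $\uu^\infty$, with equality where $t<\min(\theta^\infty(x),T)$. By Theorem~\ref{th:known}(ii), $\uu=\uu^\infty$ on this last set, and by continuity on its closure. The closure contains $(t',X(t))$ whenever $0\le t'\le t\le T$ and $t>0$. This proves \eqref{blow}.
\end{proof}

\appendix
\section{Convex extension material}\label{app}

We prove Proposition~\ref{realize}. The argument is a version, with parameters and obstacles, of known smooth extension theorems for strictly convex functions; see \cite{Gh,Ya}.

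Fix $i$ and drop it from the notation. Put $P=Du_i$ and $h=-\partial_tu_i-(B\uu)_i$, so that $\Lambda(t,x,q)=\la q,P\ra-h$. If no Hamiltonian $H$ is given, the ball $\overline B_\lambda$ below is to be read as the empty set.

\subsection{A local model}
Calibration means that $\partial_tP\ne0$ and that, for $(t,x)\in W$ and $t'\in J\setminus\{t\}$,
\begin{equation}\label{tangent}
h(t',x)>h(t,x)+\la V(t,x),P(t',x)-P(t,x)\ra .
\end{equation}
It also gives $\partial_th=\la V,\partial_tP\ra$ near $W$. Differentiating this identity and using $\partial_t^2\Lambda<0$, we get $\la\partial_tV,\partial_tP\ra>0$.

By \eqref{tangent}, the immersion $(t,x)\mapsto(x,P)$ is injective on $W$. So it embeds a neighborhood of $W$ as a submanifold $\mathcal M$. Let $\Sigma\subset\mathcal M$ be the image of $W$. Near $\Sigma$, write $p=P(t,x)+p'$ with $p'\perp\partial_tP$, and set
\[
F(x,p)=h(t,x)+\la V(t,x),p'\ra+C|p'|^2 .
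\]
On $\mathcal M$ we have $F=h$ and $\partial_pF=V$, hence $\partial^2_{pp}F\,\partial_tP=\partial_tV$. The Hessian is thus positive in the direction $\partial_tP$. For large $C$ it is positive definite on $\Sigma$.

Suppose that $H$ is given. At a point of $W$ with $|P|\le\lambda'$, (a) gives $h\ge H(x,P)$, and so $\Lambda(t,x,V)\le G(x,V)$. The second alternative of (b) must then hold, so $F$ and $H$ agree to first order along $\mathcal M$ near that point. Replace $F$ by $\chi(p)H+(1-\chi(p))F$, where $\chi\in[0,1]$ equals $1$ near $\overline B_\lambda$ and is supported in $B_{\lambda'}$. This preserves the first--order data on $\mathcal M$ near $\Sigma$. On $\Sigma$ the new Hessian is a convex combination of the old ones.

Now $F$ is defined near the compact set $\mathcal K=\Sigma\cup(\T\times\overline B_\lambda)$. On $\mathcal K$ it has positive definite Hessian and exceeds $\alpha(|p|)$. For $(x,p)\in\mathcal K$, the tangent affine function $\pi$ of $F(x,\cdot)$ at $p$ satisfies:
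\begin{itemize}
\item[(T1)] $\pi(p')<F(x,p')$ if $(x,p')\in\mathcal K$ and $p'\ne p$;
\item[(T2)] $\pi(P(t,x))<h(t,x)$ for $t\in J$, unless $P(t,x)=p$ and $h(t,x)=F(x,p)$.
\end{itemize}
Indeed, let $|p|\le\lambda$. Then (a) gives $\pi(P)\le h$. If $P\ne p$ the inequality is strict, because moving $p$ slightly towards $P$ increases the value at $P$ of the tangent function. This proves (T2) and, with the strict convexity of $H$, also (T1). If instead $(x,p)\in\Sigma$, we use \eqref{tangent} and, for $p'\in\overline B_\lambda$, the alternative (b).

\subsection{Extension}
Fix $x_0$. Let $f=F(x_0,\cdot)$, and let $K$ be the fiber of $\mathcal K$ over $x_0$. By (T1) and the positivity of the Hessian, there are $c>0$ and a compact neighborhood $K''$ of $K$ such that $f>\alpha(|\cdot|)$ on $K''$ and
\[
f(p')\ge f(p)+\la Df(p),p'-p\ra+c|p'-p|^2\qquad\text{for }p,p'\in K''.
\]
Let $J_0$ be the compact set of $t\in J$ with $P(t,x_0)\in K$ and $h(t,x_0)=f(P(t,x_0))$. By \eqref{tangent}, each $t\in J_0$ satisfies $(t,x_0)\in W$ or $|P(t,x_0)|\le\lambda$. In view of (a), $J_0$ has an open neighborhood $O$ in $J$ such that, for $t\in O$ and $x$ near $x_0$,
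\begin{equation}\label{near}
\begin{gathered}
P\in K'',\qquad F(x,P)\le h,\\
F(x,P)=h\ \Longrightarrow\ \la\partial_pF(x,P),D\theta\ra<1 .
\end{gathered}
\end{equation}

For a compact neighborhood $K'\subset K''$ of $K$ and $c'\in(0,c]$, let $g(p')$ be the larger of
\[
\alpha(|p'|)+c'(1+|p'|^2)\qquad\text{and}\qquad\max_{p\in K'}\big[f(p)+\la Df(p),p'-p\ra+c'|p'-p|^2\big].
\]
Then $g-c'|\cdot|^2$ is convex. If $K'$ and $c'$ are small enough, then $g\le f$ on $K''$ and $g=f$ on $K'$. By (T2) and \eqref{floor}, we can also ensure that $g(P(t,x_0))<h(t,x_0)$ for $t\in J\setminus O$.

Mollify $g$ with a symmetric kernel of radius $r$ and subtract a constant $r'<c'$, with $r$ much smaller than $r'$. The resulting function $g^\sharp$ is smooth, uniformly convex and greater than $\alpha(|\cdot|)$. It is smaller than $g$ on $K''\cup P(J,x_0)$. As $r,r'\to0$, it tends to $f$ in $C^2$ on compact subsets of the interior of $K'$. Let $\chi'\in[0,1]$ be supported in this interior and equal to $1$ near $K$. Put
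\[
H^{x_0}(x,p)=\chi'(p)F(x,p)+(1-\chi'(p))g^\sharp(p).
\]
For small $r,r'$ and for $x$ near $x_0$, this function is superlinear, has positive definite Hessian in $p$, exceeds $\alpha(|p|)$, and equals $F$ near $\mathcal K$. For $t\in J\setminus O$ it satisfies $H^{x_0}(x,P)<h$. For $t\in O$ it satisfies $H^{x_0}(x,P)\le F(x,P)\le h$. If equality holds throughout, then $\chi'(P)=1$, so $\partial_pH^{x_0}(x,P)=\partial_pF(x,P)$ and \eqref{near} applies.

Finally, glue finitely many of the $H^{x_0}$ by a partition of unity in $x$. The result $\wt H$ is Tonelli, exceeds $\alpha(|p|)$ and equals $F$ near $\mathcal K$. It satisfies $\wt H(x,P)\le h$ on $J\times\T$, with equality only where equality holds for every contributing piece. This gives (C1)--(C3), and $\wt H=H$ for $|p|\le\lambda$ when $H$ is given. \qed

\end{document}
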